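# Continuous square roots without rational approximation

Claude

*Autonomous unpublished manuscript*

**Abstract** We construct a Swiss cheese $X$ and a continuous function $f$ on $X$ such that $f^2$ belongs to $R(X)$ but $f$ does not. This answers the $f^2$ problem in the negative, and shows that Radó's theorem fails for $R(X)$. The set $X$ can be chosen so that the continuous square roots of elements of $R(X)$ span a dense subspace of $C(X)$, although $R(X)$ is quasianalytic on a line segment.

For a compact plane set $X$, let $R(X)$ be the uniform closure on $X$ of the rational functions with poles off $X$. By Bishop's localization theorem, a continuous function which is locally in $R(X)$ belongs to $R(X)$ (see [G, Chapter II]). If $f$ is continuous and $f^2\in R(X)$, then $f$ is locally in $R(X)$ away from its zeros. Radó's theorem, that a continuous function which is holomorphic off its zero set is holomorphic, suggests that the zeros should do no harm. This is the *$f^2$ problem*, usually attributed to O'Farrell:

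Let $X$ be a compact plane set, and let $f\in C(X)$ with $f^2\in R(X)$. Must $f$ belong to $R(X)$?

Such an $f$ is holomorphic on the interior of $X$. So the answer is positive whenever $R(X)$ contains all the continuous functions holomorphic on the interior, and these sets $X$ were characterized by Vitushkin [V]. For background, and for positive results under smoothness assumptions on $f$, see Paramonov [P] and the survey [MPF]. As far as we know, the general question has remained open.

We show here that the answer is negative, even if $f^n\in R(X)$ for every $n\geq2$ (Lemma 6 and Proposition 10). To make $R(X)$ quasianalytic on a segment as well, we follow the scheme of Feinstein [F]. There, McKissick's lemma is used to put special functions into $R(X)$, at a cost in deleted discs so small that the Cauchy estimates on a segment survive and force quasianalyticity. We replace McKissick's lemma by one which supplies, at equally small cost, functions with continuous roots. The roots then approximate every continuous function in linear combination, while the surviving estimates prevent $R(X)$ from doing so.

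We first fix some notation.

**Notation** The open disc with centre $a$ and radius $r$ is $\Delta(a,r)$, and $\Delta=\Delta(0,1)$. We write $|f|_S$ for the supremum of $|f|$ on $S$, $dA$ for area measure, and $\lambda$ for normalized area measure on $\Delta$. A *Swiss cheese* is obtained from a closed disc by deleting countably many open discs, not necessarily disjoint, whose radii have finite sum. For a compactly supported measure $\sigma$, set
$$\hat\sigma(z)=\int\frac{d\sigma(\zeta)}{z-\zeta}.$$
If $\sigma$ is normalized area measure on $\Delta(a,r)$, then $\hat\sigma(z)=\kappa_r(z-a)$, where
$$\kappa_r(z)=1/z\quad(|z|\geq r),\qquad \kappa_r(z)=\bar z/r^2\quad(|z|<r).$$
The function $\kappa_r$ is Lipschitz, and $|\kappa_r|\leq1/r$.

We use the following standard facts (see [G, Chapter II]). If $\hat\sigma=0$ almost everywhere, then $\sigma=0$. If $\sigma=b\,dA$ with $b$ bounded, then $\hat\sigma$ is continuous and $\bar\partial\hat\sigma=\pi b$. If also $b$ vanishes on $X$, then $\hat\sigma|X\in R(X)$.

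**Definition 1** For a compact plane set $X$, set
$$S(X)=\{f\in C(X): f^n\in R(X)\text{ for all integers }n\geq2\}.$$

Our first two lemmas are classical. They appear in this form as Lemmas 3 and 4 of [F].

**Lemma 2** *Let $X=\bar\Delta\setminus\bigcup_{j\geq1}D_j$, where $D_j$ is an open disc of radius $r_j$. Let $z\in X\cap\Delta$ have distance $s_j>0$ from $D_j$ for each $j$, and put $r_0=1$, $s_0=1-|z|$. Then every rational function $g$ with poles off $X$ satisfies*
$$|g^{(k)}(z)|\leq k!\sum_{j\geq0}\frac{r_j}{s_j^{k+1}}\,|g|_X\qquad(k\geq0).$$

**Lemma 3** (Denjoy–Carleman) *Let $g$ be infinitely differentiable on an interval $I$, with*
$$\sum_{k\geq1}|g^{(k)}|_I^{-1/k}=\infty.\tag{$*$}$$
*If $g$ and all its derivatives vanish at one point of $I$, then $g$ vanishes on $I$.*

Next we need to approximate Cauchy transforms by sums over the lattice $\Lambda_h=h(\mathbf Z+i\mathbf Z)$. The discs $\Delta(a,h/2)$, $a\in\Lambda_h$, are pairwise disjoint, so the condition $|z-a|\geq h/2$ excludes at most one $a$. Counting lattice points in annuli gives an absolute constant $C_0$ with
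$$\sum_{a\in\Lambda_h,\ h/2\leq|z-a|<s}\frac{h^2}{|z-a|}\leq C_0s\qquad(z\in\mathbf C,\ s\geq h).\tag1$$

**Lemma 4** *For a family of values of $h$ tending to $0$, let $q_a$ $(a\in\Lambda_h)$ be complex numbers which vanish outside a fixed bounded set and satisfy $|q_a|\leq Ch^2$, with $C$ independent of $h$. Suppose that $\sum q_a\delta_a$ converges weak-$*$ to $\sigma$. Then*
$$\sum_{|z-a|\geq h/2}\frac{q_a}{z-a}\longrightarrow\hat\sigma(z)$$
*uniformly on $\mathbf C$.*

**Proof** Fix $s>0$, and let $h\leq s$. By (1), the sum differs from $\sum_aq_a\kappa_s(z-a)$ by $O(s)$, uniformly in $z$ and $h$. The measure $\sigma$ has bounded density, so $\hat\sigma(z)$ differs from $\int\kappa_s(z-\zeta)\,d\sigma(\zeta)$ by $O(s)$. The functions $\zeta\mapsto\kappa_s(z-\zeta)$ are uniformly bounded and equicontinuous, so the weak-$*$ convergence is uniform over them. Let $h\to0$ and then $s\to0$. Q.E.D.

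Given $\tau>0$, fix a continuous function $\psi:\mathbf C\to[0,1]$ with $\psi(w)=1$ for $|w|\leq\tau$ and $\psi(w)=0$ for $|w|\geq2\tau$. For a continuous function $V:\mathbf C\setminus\{0\}\to[0,1]$, set
$$(T_\tau V)(w)=\psi(w)\int V\bigl(w(1+\xi/2)\bigr)\,d\lambda(\xi).$$
This is again a continuous function from $\mathbf C\setminus\{0\}$ to $[0,1]$.

**Lemma 5** *For every $w\neq0$, $(T_\tau^k1)(w)\to0$ as $k\to\infty$.*

**Proof** Let $\xi_1,\xi_2,\dots$ be independent random variables with law $\lambda$, and put $Z_j=\prod_{i=1}^j(1+\xi_i/2)$, with $Z_0=1$. Then $(T_\tau^k1)(w)$ is the expectation of $\prod_{j<k}\psi(wZ_j)$. It is therefore at most the probability that $|wZ_j|<2\tau$ for all $j<k$.

The variable $\log|1+\xi_1/2|$ is bounded and non-constant, and it has mean $0$ by the mean value property. By the central limit theorem and the zero-one law, the random walk $\log|Z_j|$ is almost surely unbounded above. So the probabilities tend to $0$. Q.E.D.

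We come to our replacement for McKissick's lemma ([M]; see [K] and [I] for simpler and sharper versions). We repeatedly break up a positive measure in such a way that the values of its Cauchy transform perform the random walk of Lemma 5. The transform never vanishes, so it keeps a continuous logarithm. Most of the mass eventually reaches places where the transform is large, and there it can be enclosed in very small discs.

Some of the ingredients have precedents. Lattices of small holes go back at least to Wermer [W]. The near orthogonality of the contributions of different scales to a Cauchy transform is familiar from the study of planar Cantor sets [MTV]. Successive corrections proportional to the size of the current field were used for harmonic gradients by Bourgain and Wolff [BW].

**Lemma 6** *Let $M\geq1$. There are open discs $D_j\subseteq\Delta$, with the sum of their radii less than $5/M$, and continuous functions $f_\alpha$ $(\alpha>0)$ on $\mathbf C$ with the following properties.*

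(a) *$f_\alpha f_\beta=f_{\alpha+\beta}$ and $|f_\alpha|_{\mathbf C}\leq(6M)^\alpha$.*

(b) *$f_\alpha$ is holomorphic off $\bar\Delta$, and $f_\alpha(z)=1+\alpha/(2z)+O(z^{-2})$ as $z\to\infty$.*

(c) *If $\alpha\geq1$ is rational, and $X$ is a compact plane set which meets no $D_j$, then $f_\alpha|X\in R(X)$.*

(d) *The zero set of $f_\alpha$ has Hausdorff dimension at most $1$.*

**Proof** By a *configuration* we mean a finite family of pairwise disjoint open discs in $\Delta$, each labelled *live* or *dead*, and each carrying a positive mass spread uniformly over it. The total mass is to be $1/2$. We write $\sigma$ for the resulting measure, $U$ for the union of the live discs, and $\nu=\sigma|U$. We require that
$$G=1+\hat\sigma$$
has no zeros in $\mathbf C$. Since $G$ is continuous and tends to $1$ at infinity, it is bounded away from $0$. It has a unique continuous logarithm $H$ which tends to $0$ at infinity.

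We first describe one *step*, from a configuration to a new one whose data we mark with primes. It depends on a threshold $\tau>0$ and a small mesh $h>0$. Dead discs are left unchanged. For each live disc $B$, share its mass equally among the points $a\in\Lambda_h$ with $\Delta(a,h/2)\subseteq B$, and let $q_a$ be the share of $a$. Then $q_a=O(h^2)$, and $\sum q_a\delta_a\to\nu$ weak-$*$ as $h\to0$. Put
$$r_a=\frac{2q_a}{|G(a)|}.$$
This is $O(h^2)$, so $r_a<h/2$ for small $h$. Replace the live discs by the discs $\Delta(a,r_a)$, with masses $q_a$. Label $\Delta(a,r_a)$ live if $|G(a)|\leq\tau$, and dead otherwise. Each newly dead disc satisfies
$$r_a<2q_a/\tau.\tag2$$

By Lemma 4, as $h\to0$ we have, uniformly,
$$G'(z)=\begin{cases}G(z)+q_a\kappa_{r_a}(z-a)+o(1)&\text{if }z\in\Delta(a,h/2)\text{ for one of these }a,\\ G(z)+o(1)&\text{otherwise.}\end{cases}\tag3$$
Also $|q_a\kappa_{r_a}|\leq|G(a)|/2$, and $G(z)=G(a)+o(1)$ on $\Delta(a,h/2)$. Now let $\eta>0$ and a continuous function $V:\mathbf C\setminus\{0\}\to[0,1]$ be given. We claim that the following hold for all small enough $h$.

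(i) $|G'/G-1|\leq2/3$ on $\mathbf C$. Thus $G'$ has no zeros, and $H'=H+\operatorname{Log}(G'/G)$.

(ii) $|H'-H|\leq\eta$ off $U$.

(iii) $U'\subseteq U$, and $|G'|\leq2\tau$ on $U'$.

(iv) $\sum_ar_a^{1+\eta}\leq\eta$.

(v) $\int V\circ G'\,d\nu'\leq\int(T_\tau V)\circ G\,d\nu+\eta$.

The first three follow from (3), since $G$ is bounded away from $0$ and each $\Delta(a,h/2)$ lies in $U$. Property (iv) holds because there are $O(h^{-2})$ points $a$, each with $r_a=O(h^2)$. For (v), note that (3) gives
$$G'(a+r_a\xi)=G(a)+\tfrac12|G(a)|\,\bar\xi+o(1)\qquad(\xi\in\Delta).$$
These values stay in a fixed compact subset of $\mathbf C\setminus\{0\}$, on which $V$ is uniformly continuous. The measure $\lambda$ is invariant under rotations and conjugation, and $\psi(G(a))=1$ whenever $\Delta(a,r_a)$ is live. Hence
$$\int V\circ G'\,d\nu'\leq\sum_aq_a(T_\tau V)(G(a))+o(1)=\int(T_\tau V)\circ G\,d\nu+o(1),$$
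which proves (v).

It follows that, from any configuration, finitely many steps with a given threshold $\tau$ will make the live mass less than any given $\theta>0$. Indeed, by Lemma 5 and dominated convergence, there is a $k\geq1$ with
$$\int(T_\tau^k1)\circ G\,d\nu<\theta/2.$$
Perform $k$ steps, taking $V=T_\tau^{k-1}1,\dots,T_\tau1,1$ in turn and $\eta\leq\theta/(2k)$ each time. By (v), the final live mass is less than $\theta$.

We now carry out the construction. Start with the single live disc $\Delta$, so that $G_0=1+\kappa_1/2$. At *stage* $n$ $(n=0,1,2,\dots)$, perform finitely many steps with threshold $2^{-n}M$, so as to make the live mass less than $4^{-n-1}$. Number all the configurations obtained consecutively by $m=0,1,2,\dots$, and insist that $\eta\leq2^{-m-1}$ in the step from $m$ to $m+1$. Let $\tau_m$ be the threshold used to produce configuration $m$, with $\tau_0=M$. Then $\tau_m$ decreases to $0$, and $|G_m|\leq2\tau_m$ on $U_m$.

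The mass which dies during stage $n$ is at most $4^{-n}$. By (2), the radii of all the dead discs have sum at most
$$\sum_{n\geq0}\frac{2\cdot4^{-n}}{2^{-n}M}=\frac4M.\tag4$$

We next prove convergence. Let $k\geq m$. By (ii),
$$|H_k-H_m|\leq2^{-m}\quad\text{off }U_m.\tag5$$
We also have
$$|G_k|\leq6\tau_m\quad\text{on }U_m.\tag6$$
To see this, let $z\in U_m$. If $z\in U_k$, then $|G_k(z)|\leq2\tau_k$. Otherwise, let $l$ be the last index with $z\in U_l$, so that $m\leq l<k$. Then $|G_{l+1}(z)|\leq\frac53\cdot2\tau_l$ by (i), and (5) gives $|G_k(z)|\leq\frac{10}3e^{1/2}\tau_l\leq6\tau_m$.

Taking $m=0$ in (5) and (6), we find that $|G_k|\leq6M$ on $\mathbf C$ for every $k$. Thus, for $\alpha>0$ and $k\geq m$,
$$|e^{\alpha H_k}-e^{\alpha H_m}|_{\mathbf C}\leq\max\bigl\{2(6\tau_m)^\alpha,\ (6M)^\alpha(e^{\alpha2^{-m}}-1)\bigr\}.$$
So $e^{\alpha H_m}$ converges uniformly on $\mathbf C$ to a continuous function $f_\alpha$, and (a) holds.

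Each $G_m$ is holomorphic off $\bar\Delta$, with expansion $1+1/(2z)+O(z^{-2})$. Hence $e^{\alpha H_m}$ has the expansion stated in (b), and so does the uniform limit $f_\alpha$. By (5), $f_\alpha$ has no zeros outside $\bigcap_mU_m$, and so (d) follows from (iv).

To obtain (c) we delete some further discs. Enumerate the rationals in $[1,\infty)$ as $\alpha_0,\alpha_1,\dots$. Let $m$ be the last configuration of stage $n$, and let $\alpha\in\{\alpha_0,\dots,\alpha_n\}$. Put $b=\alpha e^{(\alpha-1)H_m}$. Since $\alpha\geq1$, we have $|b|\leq\alpha(6M)^{\alpha-1}$. The function $e^{\alpha H_m}$ is Lipschitz, tends to $1$ at infinity, and satisfies $\bar\partial e^{\alpha H_m}=\pi b\,\sigma_m$. By Weyl's lemma and Liouville's theorem,
$$e^{\alpha H_m}=1+\bigl(b\,(\sigma_m-\nu_m)\bigr)^{\wedge}+(b\,\nu_m)^{\wedge}.\tag7$$

Share the mass $\nu_m$ among points $a\in\Lambda_h$ exactly as at the start of a step, again calling the shares $q_a$. By Lemma 4, we may take $h$ so small that, for each of these $n+1$ values of $\alpha$,
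$$\Bigl|(b\,\nu_m)^{\wedge}(z)-\sum_{|z-a|\geq h/2}\frac{q_ab(a)}{z-a}\Bigr|\leq2^{-n}\qquad(z\in\mathbf C).\tag8$$
We may also suppose that each of the *auxiliary* discs $\Delta(a,2^nq_a/M)$ lies in $\Delta(a,h/2)$. These discs play no part in the later steps. Their radii have sum at most $2^n4^{-n-1}/M$, so the auxiliary discs from all the stages contribute at most $1/(2M)$.

Let $(D_j)$ consist of all the dead discs and all the auxiliary discs. By (4), the sum of their radii is less than $5/M$. Suppose that the compact set $X$ meets none of them. The second term on the right of (7) belongs to $R(X)$, because $\sigma_m-\nu_m$ is carried by dead discs. The rational function $\sum_aq_ab(a)/(z-a)$ has no poles on $X$. At each $z\in X$ it differs from the sum in (8) by at most one term, and that term has modulus at most $2^{-n}M|b|_{\mathbf C}$. Therefore
$$\operatorname{dist}\bigl(e^{\alpha H_m}|X,\,R(X)\bigr)\leq2^{-n}\bigl(1+\alpha M(6M)^{\alpha-1}\bigr).$$
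Fixing $\alpha$ and letting $n\to\infty$ proves (c). Q.E.D.

We can now run the scheme of [F] with Lemma 6 in place of McKissick's lemma. The closed form of the condition on $\epsilon_n$ below is taken from Feinstein and Yang [FY].

**Theorem 7** *Let $I=[-1/2,1/2]$. There is a Swiss cheese $X\supseteq I$, obtained from $\bar\Delta$ by deleting discs whose radii have sum less than $1/2$, such that*

(a) *the linear span of $S(X)$ is dense in $C(X)$;*

(b) *every $g\in R(X)$ is infinitely differentiable on $I$ and satisfies $(*)$.*

**Proof** For $n\geq1$, choose $\epsilon_n>0$ so that
$$\epsilon_n(2n)^{k+1}\leq2^{-n}(\log(k+3))^k\qquad\text{for all }k\geq0.\tag9$$
This is possible because $(2n)^{k+1}/(\log(k+3))^k\to0$ as $k\to\infty$. The case $k=0$ shows that $\sum\epsilon_n<1/2$. Set
$$K_n=\{z:|z|\leq n,\ \operatorname{dist}(z,I)\geq1/n\}.$$

Fix $n$, and choose $M\geq1$ with $45n^3/\sqrt M<\epsilon_n$. Let $f=f_{1/2}$ and $(D_j)$ be given by Lemma 6 for this $M$. By parts (a) and (b) of that lemma, there is a constant $C_M$ with
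$$\Bigl|f(z)-1-\frac1{4z}\Bigr|\leq\frac{C_M}{|z|^2}\qquad(|z|\geq1).$$
Let $h\leq1/n$ be so small that $\rho=n\sqrt M\,h^2$ is at most $h/2$. For $a\in\Lambda_h\cap K_n$, put
$$u_a(z)=\frac4\rho\Bigl(f\Bigl(\frac{z-a}\rho\Bigr)-1\Bigr).$$
Then
$$h^2|u_a|_{\mathbf C}\leq\frac{4(\sqrt{6M}+1)}{n\sqrt M}\leq\frac{14}n.\tag{10}$$
For $|z-a|\geq h/2$ we have
$$\Bigl|u_a(z)-\frac1{z-a}\Bigr|\leq\frac{4C_M\rho}{|z-a|^2}\leq\frac{8C_M\rho}h\cdot\frac1{|z-a|}.$$
There are at most $9n^2/h^2$ points $a$, and $\rho/h\to0$ as $h\to0$. Using (1) with $s=1$, we can therefore fix $h=h_n$ so small that
$$\sum_{a\in\Lambda_h\cap K_n,\ |z-a|\geq h/2}h^2\Bigl|u_a(z)-\frac1{z-a}\Bigr|\leq\frac1n\qquad(z\in\mathbf C).\tag{11}$$

Let $\mathcal F_n$ be the family of all the discs $a+\rho D_j$, where $a\in\Lambda_h\cap K_n$. Each has distance at least $1/(2n)$ from $I$. The sum of their radii is at most
$$\frac{9n^2}{h^2}\cdot\frac{5\rho}M=\frac{45n^3}{\sqrt M}<\epsilon_n.$$
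Define $X$ by deleting from $\bar\Delta$ the discs of all the families $\mathcal F_n$.

By Lemma 2 and (9), every rational function $g$ with poles off $X$ satisfies
$$|g^{(k)}|_I\leq k!\bigl(2^{k+1}+(\log(k+3))^k\bigr)|g|_X\qquad(k\geq0).$$
It follows that every $g\in R(X)$ is infinitely differentiable on $I$ and obeys the same bounds. Then $|g^{(k)}|_I^{1/k}=O(k\log k)$, which gives (b).

By parts (a) and (c) of Lemma 6, each function $f((z-a)/\rho)$ used above restricts to an element of $S(X)$. Since $1\in S(X)$, each $u_a|X$ is in the span of $S(X)$. Let $b$ be continuous with compact support in $\mathbf C\setminus I$. For large $n$ this support lies in $K_n$. By (10) and (11), with $h=h_n$,
$$\Bigl|\sum_{a\in\Lambda_h\cap K_n}h^2b(a)u_a(z)-\sum_{|z-a|\geq h/2}\frac{h^2b(a)}{z-a}\Bigr|\leq\frac{15}n|b|_{\mathbf C}\qquad(z\in\mathbf C).$$
Lemma 4 now shows that $(b\,dA)^{\wedge}|X$ lies in the closed span of $S(X)$.

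Finally, let $\mu$ be a measure on $X$ which annihilates $S(X)$. By Fubini's theorem, $\int b\,\hat\mu\,dA=0$ for every $b$ as above. So $\hat\mu=0$ almost everywhere, and hence $\mu=0$. The Hahn–Banach theorem gives (a). Q.E.D.

**Corollary 8** *Let $X$ be the Swiss cheese of Theorem 7. There is an $f\in C(X)\setminus R(X)$ such that $f^n\in R(X)$ for every $n\geq2$. Moreover, each $x\in X$ with $f(x)\neq0$ is the centre of a closed disc $B$ such that $f|(X\cap B)\in R(X\cap B)$.*

**Proof** By Theorem 7(b) and Lemma 3, a function in $R(X)$ which vanishes on a subinterval of $I$ vanishes on $I$. So $R(X)$ is a proper closed subspace of $C(X)$, and by Theorem 7(a) it does not contain $S(X)$. Take $f\in S(X)\setminus R(X)$.

If $f(x)\neq0$, then near $x$ we have $f=\varphi\circ f^2$, where $\varphi$ is a branch of the square root near $f(x)^2$. Approximating $\varphi$ by its Taylor polynomials proves the last assertion. Q.E.D.

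Thus the $f^2$ problem has a negative answer, and there is no Radó theorem for $R(X)$.

Regularity of the algebra does not restore a positive answer. Recall that $R(X)$ is *regular* if, for each closed set $E\subseteq X$ and each $x\in X\setminus E$, some function in $R(X)$ vanishes on $E$ but not at $x$.

**Corollary 9** *There is a Swiss cheese $Y$ such that $R(Y)$ is regular and $R(Y)\neq C(Y)$, while the span of $S(Y)$ is dense in $C(Y)$.*

**Proof** By McKissick's construction ([M], [K]), we can delete from $\bar\Delta$ discs whose radii have sum less than $1/2$ so as to leave a set $X'$ with $R(X')$ regular. Let $Y=X\cap X'$, with $X$ as in Theorem 7. Regularity, and the density of the span of $S(X)$, both pass to closed subsets by restriction. The discs deleted from $\bar\Delta$ to form $Y$ have radii with sum less than $1$, and this implies that $R(Y)\neq C(Y)$ [S, Lemma 24.1]. Q.E.D.

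A single application of Lemma 6 gives a more explicit example. It also lets us prescribe the first power of $f$ which lies in $R(X)$.

**Proposition 10** *For every integer $n\geq2$ there are a Swiss cheese $X$ and a function $f\in C(X)$, whose zero set has Hausdorff dimension at most $1$, such that for positive integers $k$ we have $f^k\in R(X)$ if and only if $k\geq n$.*

**Proof** Apply Lemma 6 with $M>(60n)^n$. Set $X=\overline{\Delta(0,2)}\setminus\bigcup_jD_j$ and $f=f_{1/n}|X$. By parts (a), (c) and (d) of the lemma, it only remains to show that $f_\alpha|X\notin R(X)$ for $1/n\leq\alpha\leq1-1/n$.

Let $g$ be a rational function with poles off $X$, and let $X_N$ be the set obtained by deleting only $D_1,\dots,D_N$. For large $N$, $g$ has no poles on $X_N$, and $|g|_{X_N}\to|g|_X$. Cauchy's theorem on $X_N$ therefore gives
$$\Bigl|\int_{|z|=2}g\,dz\Bigr|\leq\frac{10\pi}M|g|_X.$$
This inequality extends to all $g\in R(X)$. By Lemma 6(b), $\int_{|z|=2}f_\alpha\,dz=\pi i\alpha$. So if $f_\alpha|X$ were in $R(X)$, we would have
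$$\frac1n\leq\alpha\leq\frac{10}M(6M)^\alpha\leq60M^{-1/n},$$
contrary to the choice of $M$. Q.E.D.

We finish with two questions which our method does not answer. The thresholds in Lemma 6 can be lowered only after most of the live mass has died, and the number of steps needed for this is not controlled in our proof. In particular, we obtain no Hölder estimate for the roots.

**Question 1.** Suppose that $f^2\in R(X)$ and that $f$ satisfies a Hölder condition with some positive exponent, however small. Must $f$ belong to $R(X)$?

In all our examples, the high powers of $f$ lie in $R(X)$.

**Question 2.** Suppose that $f\in C(X)$ and $f^2\in R(X)$. Must some odd power of $f$ belong to $R(X)$?
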